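\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\hd}{\to_h}
\newcommand{\hds}{\to_h^*}
\newcommand{\wks}{\to_w^*}
\newcommand{\bts}{\to_\beta^*}
\newcommand{\imm}{\lhd}

\title{Tails and Fixed Point Combinators:\\ Smullyan's Problem on $\B$ and $\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
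\maketitle

\begin{abstract}
We prove that no applicative combination of $\B=\lambda xyz.x(yz)$ and $\M=\lambda x.xx$ is a \textbf{fixed point combinator}, for weak, $\beta$- or $\beta\eta$-conversion. This answers a question of \textbf{Smullyan} (TLCA Problem \#4). Some of these combinations have the B\"ohm tree of a fixed point combinator, so B\"ohm trees and approximable intersection types cannot settle the question. We use instead the \textbf{tails} of a term, which record the arguments that head reduction leaves on its right. The same method shows that, under weak equality, $\B$ and $\Sc$ do not provide fixed points at all.
\end{abstract}

\section{Presentation}

A closed term $Y$ is a \textbf{fixed point combinator} when $Y x$ is convertible with $x(Y x)$ for a variable $x$. The B\"ohm tree of $Yx$ is then the infinite normal form $x^\infty=x(x(x\cdots))$. This is the case study in Vial's characterization of hereditary head normalization by infinitary intersection types~\cite{Vial}. There, approximable typings are proved invariant along productive reduction paths, in both directions. Hence all the terms that converge to $x^\infty$ have the same approximable typings.

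However, convergence to $x^\infty$ is weaker than the fixed point equation. A term $Y$ such that $Yx$ has B\"ohm tree $x^\infty$ is called a \textbf{looping combinator}, or a non-standard fixed point combinator~\cite{Goldberg}. The gap between the two notions is at the heart of a question that goes back to Smullyan~\cite{Smullyan}. Let
\[
\B\,x\,y\,z\to x(y\,z)\qquad\text{and}\qquad \M\,x\to x\,x .
\]
With these two combinators, every $x$ has a fixed point, namely $\M(\B\,x\,\M)$. They also generate a looping combinator (Sec.~\ref{ss:loop}). \textbf{Do they generate a fixed point combinator?} The question was submitted by Statman to the TLCA list of open problems, where it is Problem \#4 and $\M$ is written $\omega$~\cite{TLCA}. It has also served as a challenge in automated deduction~\cite{Wos}.

In this article, we prove that the answer is negative. The main results are the following.
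\begin{itemize}
\item If $Y$ is an applicative combination of $\B$ and $\M$, then $Yx$ is not $\beta\eta$-convertible with $x^n(Yx)$ for any $n\geqslant1$ (Theorem~\ref{th:main}). This covers weak equality and $\beta$-conversion as well.
\item For a class of combinators containing $\B$ and $\Sc$, no term $t$ is weakly equal to a term $a\,t$ (Theorem~\ref{th:weak}). So $\{\B,\Sc\}$ has neither the strong nor the weak fixed point property, which was also asked by Wos~\cite{Wos}.
\item These two results complete the list of the subsets of $\{\B,\Lk,\M,\Sc,\W\}$ that contain $\B$ and generate a fixed point combinator (Corollary~\ref{cor:class}).
\end{itemize}

Several earlier results are close. Statman~\cite{Statman} gave a partial negative answer to Smullyan's question, concerning the reduction form of the fixed point equation. McCune and Wos~\cite{MW} treated other bases, including $\{\B,\Lk\}$. For $\Sc$ alone, Bergstra and Klop~\cite{BK} excluded reduction cycles, and Waldmann~\cite{Waldmann} excluded ground loops. Those two results concern reduction, whereas we have to exclude \emph{conversions}, in which both sides may grow. Clocked B\"ohm trees~\cite{EHKP} are another tool for separating terms with the same B\"ohm tree. Finally, our comparability and acyclicity statements resemble those of Dehornoy for left division in free self-distributive systems~\cite{Dehornoy}. None of these works is used in the proofs. We rely only on the Church--Rosser and standardization theorems.

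\subsection*{Structure of the paper}
Sec.~\ref{s:intro} explains the argument informally. Sec.~\ref{s:comb} describes the reducts of combinatory terms. Sec.~\ref{s:tails} defines tails and settles the case of $\B$ and $\Sc$. Sec.~\ref{s:open} shows how head normalization eliminates closed subterms. Sec.~\ref{s:abs} deals with reduction under abstractions and ends with the solution of Smullyan's problem.

\section{Introduction}\label{s:intro}

\subsection{Looping without a Fixed Point}\label{ss:loop}

Consider the well-known term $Y_0=\B\,\M\,(\B\,(\B\,\M)\,\B)$. Put $c_0=\B\,\M\,(\B\,x)$ and $c_{n+1}=\B\,x\,c_n$. Then $Y_0\,x$ reduces to $\M\,c_0$, and
\[
\M\,c_n\;\to\; c_n\,c_n\;\to^*\; x^n(c_0\,c_n)\;\to\; x^n(\M\,c_{n+1}).
\]
Thus $Y_0\,x$ reduces to $x^{n(n-1)/2}(\M\,c_n)$ for every $n$, and $Y_0$ is a looping combinator.

Two things grow in this computation. On the left, $x^\infty$ is produced. On the right, the arguments $c_0,c_1,c_2,\ldots$ pile up, each containing the previous one. The B\"ohm tree retains only the first process. In this example the second one keeps track of how far the computation has gone, which prevents a shift by one $x$.

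\subsection{A Glimpse at Tails}

Read a term $f_1(f_2(\cdots f_k(u)))$ as a word with \textbf{letters} $f_1,\ldots,f_k$, followed by $u$. The two rules act on such words as follows:
\[
(\B\,a\,b)\cdot u\;\to\; a\cdot b\cdot u,\qquad\qquad \M\cdot u\;\to\; u\cdot u .
\]
Both leave $u$ in place at the right end. The \textbf{tails} of a term are obtained by performing head steps and deleting letters on the left. For instance, $Yx$ is a proper tail of $x(Yx)$.

We want to show that a term is not convertible with a proper tail of itself. Suppose the two have a common reduct $F\,U$ of minimal size. Minimality forces the two reductions to obtain $U$ from the same tail. They then obtain $F$ from two letters, one of which descends from the other. If only the rule for $\B$ intervenes, the second letter is a proper tail of the first, and $F$ is a smaller counterexample.

\subsection{Solving Smullyan's Problem}

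Three difficulties remain.

\medskip\noindent\textbf{The letter $\M$.}
This letter is replaced by a copy of what follows it, and not by one of its own tails. But in the terms arising from $Yx$, a subterm that contains a variable also \emph{ends} with a variable. So only a closed letter can evolve into $\M$.

\medskip\noindent\textbf{Closed letters.}
Closed terms can be convertible with their own tails: $\M(\B\,a\,\M)$ is a fixed point of $a$. We use head normalization of $Yx$ to choose a common reduct that has no closed subterm.

\medskip\noindent\textbf{Abstractions.}
Under $\beta$-reduction, $\B\,a\,b$ becomes $\lambda z.a(b\,z)$, and the tail $b$ becomes a letter. We recover the lost information by inspecting the rightmost occurrence of $z$.

\section{Combinators and their Reducts}\label{s:comb}

In this section, we fix notation and state the two forms of standardization that we need.

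\subsection{Weak Reduction and Head Steps}

A \textbf{basis} is a set of constants $\C$. Each has an arity $n\geqslant1$ and a rule $\C\,x_1\ldots x_n\to p$, where $p$ is an applicative combination of $x_1,\ldots,x_n$. Besides $\B$ and $\M$, we mention
\[
\Sc\,x\,y\,z\to x\,z\,(y\,z),\qquad \W\,x\,y\to x\,y\,y,\qquad \Lk\,x\,y\to x\,(y\,y).
\]
A \textbf{c-term} is built by application from \textbf{atoms}, which are the variables and the constants. It is \textbf{open} if it contains a variable, and \textbf{closed} otherwise. The rules generate \textbf{weak reduction} $\to_w$, which is confluent~\cite{Klop}, and \textbf{weak equality} $=_w$.

A \textbf{head step} is a step
\[
\C\,a_1\ldots a_n\,d_1\ldots d_r\;\hd\; p[a_1/x_1,\ldots,a_n/x_n]\,d_1\ldots d_r\qquad(r\geqslant0).
\]
Head steps are deterministic, and $f\hd f'$ implies $f\,u\hd f'\,u$. A c-term without a head step is \textbf{h-normal}.

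\begin{lemma}[Weak standardization]\label{l:wstd}
Assume $A\wks Z$. If $Z$ is an atom, then $A\hds Z$. If $Z=F\,U$, then $A\hds f\,u$ for some $f,u$ with $f\wks F$ and $u\wks U$.
\end{lemma}

\begin{proof}
Define $A\Rightarrow Z$ inductively: either $Z$ is an atom and $A\hds Z$, or $Z=F\,U$ and $A\hds f\,u$ with $f\Rightarrow F$ and $u\Rightarrow U$. This relation is reflexive, compatible with application, and contained in $\wks$. It remains to show that $A\Rightarrow Z\to_w Z'$ implies $A\Rightarrow Z'$, which we do by induction on $Z$.

A step inside $F$ or $U$ is covered by the induction hypothesis. Otherwise $Z=\C\,Z_1\ldots Z_n$ is the redex. Unfolding the definition gives $A\hds\C\,a_1\ldots a_n$ with $a_i\Rightarrow Z_i$. Hence $A\hds p[\vec a/\vec x]\Rightarrow p[\vec Z/\vec x]$.
\end{proof}

\subsection{The $\beta$-Reducts of $\B\M$-Terms}

A \textbf{$\B\M$-term} is a c-term over $\{\B,\M\}$. We also read it as a $\lambda$-term, with $\B=\lambda xyz.x(yz)$ and $\M=\lambda x.xx$, so that weak reduction is included in $\bts$. These are $\lambda I$-terms, so \emph{reduction preserves the set of free variables}. Bound variables are always renamed apart from the other variables under consideration.

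\begin{lemma}[Standardization for $\B\M$-terms]\label{l:bstd}
Let $A$ be a $\B\M$-term and assume $A\bts Z$.
\begin{enumerate}
\item[(a)] If $Z$ is a variable, then $A=Z$.
\item[(b)] If $Z=F\,U$, then $A\hds f\,u$ for some $\B\M$-terms $f,u$ with $f\bts F$ and $u\bts U$.
\item[(c)] If $Z=\lambda z.P$, then $A\,z\bts P$. Moreover, $P$ is an abstraction, or $z\,z$, or a $\beta$-reduct of $a(b\,z)$ for some $\B\M$-terms $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the standardization theorem~\cite{Barendregt,Plotkin}, the $\lambda$-term $A$ has a weak head reduct $A'$ with the same top constructor as $Z$, whose immediate subterms reduce to those of $Z$. In the variable case, $A'=Z$. Each weak head reduct of the $\lambda$-term $A$ is one of the following:
\begin{itemize}
\item a $\B\M$-term $E$ with $A\hds E$;
\item a term $(\lambda yz.a(y\,z))\,\vec d$, where $A\hds \B\,a\,\vec d$;
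\item a term $(\lambda z.a(b\,z))\,\vec d$, where $A\hds \B\,a\,b\,\vec d$.
\end{itemize}
A head step always produces an application, which gives (a). In the last two forms, if $\vec d$ is nonempty, the last argument is that of the corresponding $\hds$-reduct of $A$, and the function part is a $\beta$-reduct of its function part. This gives (b). The abstractions in the list are $\B$, $\M$, $\lambda yz.a(y\,z)$ and $\lambda z.a(b\,z)$, which gives (c).
\end{proof}

\section{Tracking Tails}\label{s:tails}

In this section, we show that the tails of a term are pairwise comparable. We then follow the last letter of a word along head steps, and deduce our result for weak equality.

A constant $\C$ of arity $n\geqslant2$ is \textbf{stacking} if its rule has the form
\[
\C\,x_1\ldots x_n\;\to\; p_1(p_2(\cdots p_k(x_{n-1}\,x_n)\cdots)),\qquad k\geqslant0 .
\]
Both $\B$ and $\Sc$ are stacking. \emph{Throughout this section, every constant is stacking or is $\M$.}

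\subsection{Suffixes and Tails}

\begin{definition}
We say that $u$ is a \textbf{suffix} of $A$ if $A=f_1(\cdots f_k(u))$ for some $k\geqslant0$. It is a \textbf{proper} suffix if $k\geqslant1$.

We write $u\imm A$ if $A\hds f\,u$ for some $f$. The transitive closure of $\imm$ is written $\prec$, and its reflexive and transitive closure is written $\preceq$. We call $u$ a \textbf{tail} of $A$ if $u\preceq A$, and a \textbf{proper tail} if $u\prec A$.
\end{definition}

Suffixes are tails, and proper suffixes are proper tails. At this stage we do not exclude that $u\prec u$. For instance, $\M\,a\prec\M\,a$ when $a=\B\,x\,\M$.

\begin{observation}\label{o:step}
A head step from $f\,u$ has one of three forms.
\begin{enumerate}
\item[(i)] It is $f\,u\hd f'\,u$, with $f\hd f'$.
\item[(ii)] We have $f=\C\,a_1\ldots a_{n-1}$ with $\C$ stacking of arity $n$. The result has the suffix $a_{n-1}\,u$, and $a_{n-1}\imm f$.
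\item[(iii)] We have $f=\M$, and the result is $u\,u$.
\end{enumerate}
In particular, a head step from an application produces an application, and \emph{every proper suffix remains a proper suffix}.
\end{observation}

\subsection{Comparability}

\begin{lemma}\label{l:comp}
If $u$ and $v$ are tails of $A$, then $u\preceq v$ or $v\preceq u$.
\end{lemma}

\begin{proof}
We first prove the following statement.
\begin{center}
$(*)$\quad If $s$ is a suffix of $A$ and $u\preceq A$, then $u\preceq s$ or $s$ is a suffix of $u$.
\end{center}
We use induction on the length of a $\imm$-chain from $A$ to $u$. The cases $u=A$ and $s=A$ are immediate. Otherwise $u\preceq u_1\imm A$ and $s$ is a proper suffix of $A$. By Observation~\ref{o:step}, $s$ is a suffix of $u_1$, and the induction hypothesis applies.

We prove the lemma by induction on the length of a chain from $A$ to $v$. The cases $u=A$ and $v=A$ are immediate. Otherwise $u\preceq u_1\imm A$ and $v\preceq v_1\imm A$. Head steps are deterministic, so by Observation~\ref{o:step} one of $u_1,v_1$ is a suffix of the other.
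\begin{itemize}
\item If $u_1$ is a suffix of $v_1$, then $u\preceq v_1$, and the induction hypothesis applies to $v_1$.
\item If $v_1$ is a suffix of $u_1$, we apply $(*)$ to $u_1$. Either $u\preceq v_1$, and we conclude as before, or $v_1$ is a suffix of $u$, and then $v\preceq u$.\qedhere
\end{itemize}
\end{proof}

\subsection{Following the Last Letter}

\begin{lemma}\label{l:letter}
Assume that $t\prec A$, that $A\hds f\,u$ and $t\hds g\,u$, and that $u\not\prec u$. Then at least one of the following holds:
\begin{enumerate}
\item[(1)] $f'\hds\M$ for some $f'\preceq f$;
\item[(2)] $f'\hds g$ for some $f'\prec f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u\imm t$ and $u\not\prec u$, we have $t\not\preceq u$. Choose $f_1,t_1$ with $A\hds f_1\,t_1$ and $t\preceq t_1$. If $f_1\,t_1\hds f\,u$, then $t_1$ is a suffix of $u$, so $t\preceq u$, which is excluded. By determinism, $f\,u\hds f_1\,t_1$.

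Call a move from $h\,s$ to $s$ a \emph{drop}. We have obtained a sequence of head steps and drops that starts at $f\,u$, reaches $t$ by a drop, and then reaches $g\,u$ by head steps only.

Every term of this sequence has $u$ as a proper suffix. Indeed, head steps preserve this property, so it could only be lost by a drop from some $h\,u$ to $u$. The rest of the sequence up to $t$ would then show that $t\preceq u$.

So every term of the sequence is written in a unique way as $h_1(\cdots h_m(u))$ with $m\geqslant1$. Call $h_m$ its \emph{last letter}. It is $f$ at the start and $g$ at the end. When $m\geqslant2$, the next move preserves the suffix $h_m\,u$, hence the last letter. When $m=1$, the next move is a head step, and Observation~\ref{o:step} leaves three possibilities.
\begin{enumerate}
\item[(i)] The last letter makes a head step, and $m$ remains $1$.
\item[(ii)] The last letter $h$ is replaced by some $h'\imm h$.
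\item[(iii)] The last letter is $\M$.
\end{enumerate}
The sequence starts with $m=1$ and contains a drop, which requires $m\geqslant2$. So (ii) or (iii) occurs. If (iii) occurs, its first occurrence gives (1). Otherwise we get (2).
\end{proof}

\subsection{Acyclicity for Weak Equality}

\begin{theorem}\label{th:weak}
Over a basis of stacking constants, no c-term is weakly equal to one of its proper tails. In particular, over $\{\B,\Sc\}$ there are no c-terms $a,t$ such that $t=_w a\,t$.
\end{theorem}

\begin{proof}
Otherwise, by confluence, there are $t\prec A$ with a common weak reduct $Z$. Choose $A,t,Z$ with $Z$ of minimal size. Since $A$ has a proper tail, it is an application, and so are its $\hds$-reducts. By Lemma~\ref{l:wstd}, $Z$ is an application $F\,U$, and
\[
A\hds f\,u,\qquad t\hds g\,v,\qquad f,g\wks F,\qquad u,v\wks U .
\]
Both $u$ and $v$ are tails of $A$, and their common reduct $U$ is smaller than $Z$. By Lemma~\ref{l:comp} and minimality, $u=v$ and $u\not\prec u$.

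We apply Lemma~\ref{l:letter}. Case (1) is impossible, since $\M$ is not in the basis. So some $f'\prec f$ satisfies $f'\hds g\wks F$. Then $f$ and $f'$ have the common reduct $F$, which contradicts minimality.

The last assertion follows from $t\prec a\,t$.
\end{proof}

\section{Head Normalization and Closed Subterms}\label{s:open}

From now on, we work with $\B\M$-terms. In this section, we introduce the two conditions that will exclude case (1) of Lemma~\ref{l:letter}. We then show that the fixed point equation provides both.

\subsection{Sorted Terms and Fully Open Terms}

\begin{definition}
A $\B\M$-term is \textbf{sorted} if, in each of its subterms $p\,q$, the term $q$ is open whenever $p$ is open. A $\lambda$-term is \textbf{fully open} if each of its subterms has a free variable.
\end{definition}

For example, $x^n(Y x)$ is sorted whenever $Y$ is closed, and $\M(\B\,x\,\M)$ is not sorted. The term $\lambda z.x(x\,z)$ is fully open.

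\begin{observation}\label{o:sorted}
Being sorted is preserved by head steps, by passing to a subterm, and by application to a variable. Hence the tails of a sorted term are sorted, and the tails of an open sorted term are open.
\end{observation}

To check the rule for $\B$, note that in a sorted term $\B\,a\,b\,c$, if $a$ is open then so is $b$, and if $b$ is open then so is $c$. The rule for $\M$ is immediate. Neither rule changes the set of variables of the redex.

\begin{observation}\label{o:fo}
A $\beta$-reduct of a fully open $\lambda I$-term is fully open.
\end{observation}

Indeed, contract a redex $(\lambda z.P)Q$. A subterm of the result is of one of three kinds: a subterm disjoint from the redex or inside a copy of $Q$; an instance $P'[Q/z]$ of a subterm $P'$ of $P$; or a subterm surrounding the contractum. Each has a free variable, because $Q$ has one and $\lambda I$-reduction erases none.

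\subsection{Eliminating Closed Subterms}

\begin{lemma}\label{l:wn}
Let $f$ be a closed $\B\M$-term. If some $f\,c_1\ldots c_n$ reduces by head steps to a term headed by a variable, then $f$ has a weak normal form.
\end{lemma}

\begin{proof}
We use induction on the number of head steps. The head reduction of $f$ lifts to that of $f\,c_1\ldots c_n$, so it is finite. It ends in $\B$, $\M$, $\B\,a$ or $\B\,a\,b$, with $a,b$ closed. In the first two cases we are done.

In the case $\B\,a$, the given reduction passes through $a\,(c_1\,c_2)\,c_3\ldots c_n$. By the induction hypothesis, $a$ has a weak normal form, hence so does $f$.

In the case $\B\,a\,b$, it passes through $E=a\,(b\,c_1)\,c_2\ldots c_n$, so $a$ has a weak normal form. To treat $b$, let $y$ be fresh and put $E'=a\,y\,c_2\ldots c_n$. Substituting $b\,c_1$ for $y$ maps the head reduction of $E'$ into that of $E$. So the head reduction of $E'$ is finite. Its last term is not headed by a constant, since the instance of that term would then be h-normal and headed by a constant.

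So the last term is headed by a variable. The leftmost variable of $E'$ is $y$, and neither rule changes the leftmost variable of a term. Hence that head variable is $y$. It follows that the head reduction of $E$ passes through a term $b\,c_1\,\vec d$. By the induction hypothesis, $b$ has a weak normal form, and so does $f$.
\end{proof}

\begin{lemma}\label{l:elim}
Let $A$ be an open sorted $\B\M$-term whose closed subterms have weak normal forms. Then $A$ has a fully open $\beta$-reduct.
\end{lemma}

\begin{proof}
We first claim that, if $f$ is a closed weak normal form and $Q$ is a fully open $\lambda I$-term, then $f\,Q$ has a fully open reduct. This follows by induction on $f$ from the reductions
\[
\M\,Q\bts Q\,Q,\quad \B\,Q\bts\lambda yz.Q(y\,z),\quad \B\,a\,Q\bts\lambda z.a(Q\,z),\quad \B\,a\,b\,Q\bts a(b\,Q).
\]
In the third case, apply the induction hypothesis to $a$ and $Q\,z$. The resulting abstraction retains the free variables of $Q$. In the fourth case, apply it to $b$ and then to $a$.

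We now use induction on $A$. A variable is fully open. If $A=p\,q$, then $q$ is open because $A$ is open and sorted. So $q$ has a fully open reduct $Q$. If $p$ is open, we apply the induction hypothesis to $p$. If $p$ is closed, we reduce it to weak normal form and apply the claim.
\end{proof}

\section{Crossing Abstractions and the Fixed Point Equation}\label{s:abs}

In this section, we extend the proof of Theorem~\ref{th:weak} to $\B\M$-terms and $\beta$-reduction. The new case is that of a common reduct which is an abstraction.

\subsection{Peeling a Term}

\begin{definition}
Let $u$ be an open sorted $\B\M$-term. Its \textbf{peeling sequence} $u_0,u_1,\ldots$ starts with $u_0=u$ and continues as follows.
\begin{itemize}
\item If $u_i\hds\B\,a\,b$, then $u_{i+1}=b$. We call this a \textbf{binary} peel.
\item If $u_i\hds\B\,b$, then $u_{i+1}=b$. We call this a \textbf{unary} peel.
\item Otherwise, the sequence stops.
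\end{itemize}
We write $j_u(i)$ for the number of unary peels among the first $i$ peels.
\end{definition}

The sequence is well defined, because $\B\,a\,b$ and $\B\,b$ are h-normal. We have $u_{i+1}\imm u_i$, so every $u_i$ is open and sorted.

\begin{observation}\label{o:peel}
If $u_{i+1}$ is defined and $t\prec u_i$, then $t\preceq u_{i+1}$.
\end{observation}

Indeed, $u_{i+1}$ is the last argument of the last $\hds$-reduct of $u_i$. By Observation~\ref{o:step}, every $t_1\imm u_i$ is therefore a suffix of $u_{i+1}$.

\begin{lemma}[The rightmost occurrence]\label{l:probe}
Let $u$ be an open sorted $\B\M$-term, let $z$ be a variable not in $u$, and assume $u\,z\bts P$. Then, for some $i$, the term $P$ has a subterm
\[
F\,(z\,V_1\ldots V_j)\qquad\text{with } j=j_u(i)\text{ and } u_i\bts F,
\]
in which the displayed $z$ is the rightmost occurrence of $z$ in $P$.
\end{lemma}

Note that $F$ and $j$ are \emph{determined by $P$ and $z$}. The subterm $z\,V_1\ldots V_j$ is in argument position, so it is the largest subterm of this shape headed by that occurrence of $z$.

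\begin{proof}
Say that a $\B\M$-term $E$ is \emph{marked} if, for some $i$, it has a subterm $u'\,v$ such that $u_i\hds u'$, the term $v$ has the form $z\,v_1\ldots v_{j_u(i)}$, and the head of $v$ is the rightmost $z$ in $E$. The term $u\,z$ is marked. If $E$ is marked and $y\neq z$ is a variable, then $E\,y$ is marked.

\medskip\noindent\emph{Head steps preserve marked terms.}
Suppose first that $u'\,v$ lies inside an argument of the head of $E$. The rule for $\B$ preserves these arguments and their order. The rule for $\M$ duplicates one of them, and if that one contains $u'\,v$ we use its right copy.

Otherwise $E=u'\,v\,\vec d$, and $z$ does not occur in $\vec d$. If $u'$ has a head step, then this is the head step of $E$, and the result is marked. If $u'$ is h-normal while $E$ has a head step, then $u'$ is $\B\,a\,b$ or $\B\,b$, because $u'$ is open. In both cases $b=u_{i+1}$. The step is respectively
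\[
\B\,a\,b\,v\,\vec d\;\hd\; a\,(b\,v)\,\vec d
\qquad\text{or}\qquad
\B\,b\,v\,d_1\,\vec d\,'\;\hd\; b\,(v\,d_1)\,\vec d\,'.
\]
The result is marked with index $i+1$, since $z$ gains one argument exactly when the peel is unary.

\medskip\noindent\emph{The conclusion holds for every reduct $P$ of a marked term $E$.}
We use induction on $P$ and Lemma~\ref{l:bstd}. As $E$ is an application, $P$ is not a variable. If $P=\lambda y.P_0$, then $E\,y\bts P_0$, and the induction hypothesis applies.

If $P=F_0\,U_0$, then $E\hds f\,s$ with $f\bts F_0$ and $s\bts U_0$, and $f\,s$ is marked. There are three cases.
\begin{itemize}
\item The marked subterm is $f\,s$ itself. Then $u_i\bts F_0$, and $U_0=z\,V_1\ldots V_{j_u(i)}$ with no $z$ in the $V_k$. We are done.
\item It lies in $s$. We apply the induction hypothesis to $s\bts U_0$.
\item It lies in $f$. Then $z$ occurs neither in $s$ nor in $U_0$, and we apply the induction hypothesis to $f\bts F_0$.\qedhere
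\end{itemize}
\end{proof}

\subsection{Acyclicity for $\beta$- and $\beta\eta$-Conversion}

\begin{proposition}\label{p:core}
If $A$ is a sorted $\B\M$-term and $t\prec A$, then $A$ and $t$ have no fully open common $\beta$-reduct.
\end{proposition}

\begin{proof}
Choose a counterexample $A,t,Z$ with $Z$ of minimal size. Subterms of $Z$ are fully open, and tails of $A$ are sorted. So Lemma~\ref{l:comp} and minimality give the following.
\begin{center}
$(\dagger)$\quad If two tails $u,v$ of $A$ both reduce to the same proper subterm of $Z$,\\ then $u=v$ and $u\not\prec u$.
\end{center}
Since $A$ is an application, $Z$ is not a variable.

\medskip\noindent\emph{Case $Z=F\,U$.}
By Lemma~\ref{l:bstd},
\[
A\hds f\,u,\qquad t\hds g\,v,\qquad f,g\bts F,\qquad u,v\bts U .
\]
By $(\dagger)$, $u=v$ and $u\not\prec u$, so Lemma~\ref{l:letter} applies. The term $f$ is sorted, and it is open because $F$ has a free variable. By Observation~\ref{o:sorted}, its tails are open, so none of them reduces to $\M$. Hence some $f'\prec f$ satisfies $f'\hds g\bts F$. Then $f,f',F$ is a smaller counterexample.

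\medskip\noindent\emph{Case $Z=\lambda z.P$.}
The terms $A$ and $t$ are open and sorted, and both $A\,z$ and $t\,z$ reduce to $P$. Let $(A_i)$ and $(t_i)$ be their peeling sequences. We apply Lemma~\ref{l:probe} to each of the two reductions. Since $F$ and $j$ depend only on $P$ and $z$, we obtain indices $i,i'$ such that
\[
A_i\bts F,\qquad t_{i'}\bts F,\qquad j_A(i)=j_t(i').
\]
Both $A_i$ and $t_{i'}$ are tails of $A$. By $(\dagger)$, $A_i=t_{i'}$ and $A_i\not\prec A_i$.

We now locate $t$ in the peeling sequence of $A$. Start from $t\prec A_0$ and apply Observation~\ref{o:peel} repeatedly. Either $t=A_k$ for some $k$ with $1\leqslant k\leqslant i$, or $t\prec A_i$. The latter is impossible, because $A_i=t_{i'}\preceq t$. So $t=A_k$.

It follows that $A_i=t_{i'}=A_{k+i'}$. As $A_i\not\prec A_i$, we must have $i=k+i'$. Therefore
\[
j_A(i)=j_A(k)+j_t(i'),\qquad\text{whence}\qquad j_A(k)=0 .
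\]
So the first $k$ peels of $A$ are binary. For each $l<k$, there is a term $a_l$ with $A_l\hds\B\,a_l\,A_{l+1}$, which gives
\[
A_l\,z\;\hds\; a_l\,(A_{l+1}\,z).
\]
Since $k\geqslant1$, we get $t\,z\prec A\,z$. The term $A\,z$ is sorted, so $A\,z,\ t\,z,\ P$ is a smaller counterexample.
\end{proof}

\begin{lemma}\label{l:eta}
Two $\beta\eta$-convertible $\B\M$-terms are $\beta$-convertible.
\end{lemma}

\begin{proof}
By the Church--Rosser theorem for $\beta\eta$, it suffices to show that no $\beta$-reduct of a $\B\M$-term contains an $\eta$-redex. By Lemma~\ref{l:bstd}, every subterm of such a reduct is again a reduct of a $\B\M$-term.

So suppose that $\lambda z.F\,z$ is such a reduct, with $z$ not free in $F$. By Lemma~\ref{l:bstd}(c), $F\,z$ is a reduct of some $a(b\,z)$. By (b) and (a), $a(b\,z)\hds f\,z$ for some $f$. This is impossible, because $b\,z$ remains a proper suffix under head steps.
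\end{proof}

\begin{theorem}[Acyclicity]\label{th:acyclic}
Let $A$ be an open sorted $\B\M$-term whose closed subterms have weak normal forms. Then $A$ is not $\beta\eta$-convertible with any of its proper tails.
\end{theorem}

\begin{proof}
Suppose that $t\prec A$ and $t=_{\beta\eta}A$. By Lemma~\ref{l:eta}, $t=_\beta A$. By Lemma~\ref{l:elim}, $A$ has a fully open reduct $Z_0$. By the Church--Rosser theorem, $Z_0$ and $t$ have a common reduct $Z$, which is fully open by Observation~\ref{o:fo}. This contradicts Proposition~\ref{p:core}.
\end{proof}

\begin{remark}
Neither the sorting hypothesis nor the normalization hypothesis can be dropped. The unsorted term $x(\M(\B\,x\,\M))$ is convertible with its tail $\M(\B\,x\,\M)$. The closed term $g=\M(\B\,(\B\,\M)\,\M)$ reduces to $\B\,\M\,g$, so the sorted term $\M(g\,x)$ is convertible with its tail $g\,x$.
\end{remark}

\subsection{Fixed Point Combinators}

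\begin{theorem}[Solution of Smullyan's Problem]\label{th:main}
Let $Y$ be a closed $\B\M$-term and let $n\geqslant1$. Then $Yx\neq_{\beta\eta}x^n(Yx)$. In particular, $Y$ is not a fixed point combinator for weak, $\beta$- or $\beta\eta$-conversion.
\end{theorem}

\begin{proof}
Assume $Yx=_{\beta\eta}x^n(Yx)$. By Lemma~\ref{l:eta} and the Church--Rosser theorem, $Yx\bts x\,U$ for some $U$. By Lemma~\ref{l:bstd}, $Yx\hds x\,u$ for some $u$. By Lemma~\ref{l:wn}, $Y$ has a weak normal form $Y'$.

The term $A=x^n(Y'x)$ is open and sorted, and its closed subterms are weak normal forms. It is $\beta\eta$-convertible with its proper tail $Y'x$. This contradicts Theorem~\ref{th:acyclic}.
\end{proof}

\begin{remark}
The term $Y_0$ of Sec.~\ref{ss:loop} is a weak normal form. By Theorem~\ref{th:acyclic}, the terms $x^n(Y_0\,x)$, for $n\geqslant0$, are pairwise inconvertible. Yet they all converge to $x^\infty$, so they have the same approximable typings in the system of~\cite{Vial}.
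\end{remark}

\begin{corollary}\label{cor:class}
Consider a subset of $\{\B,\Lk,\M,\Sc,\W\}$ that contains $\B$. It generates a fixed point combinator for weak equality if and only if it contains $\W$ or at least two of $\Lk,\M,\Sc$.
\end{corollary}

\begin{proof}
The positive cases are explicit constructions, for which we claim no novelty.
\begin{itemize}
\item Take $Y=\B\,(\W\,\W)(\B\,\W\,(\B\,\B\,\B))$ and $p=\W(\B(\B\,x))$. Then $Yx=_w p\,p\,p=_w x(p\,p\,p)$.
\item Take $Y=\B\,\M\,\Lk$ or $Y=\Sc\,\Lk\,\Lk$. Then $Yx=_w\Lk\,x\,(\Lk\,x)=_w x(\Lk\,x\,(\Lk\,x))$.
\item Take $Y=\B\,\M\,g$, where $g=\M(\B\,(\Sc\,\B)\,\M)$. Then $g=_w\Sc\,\B\,g$, so $g\,x=_w\B\,x\,(g\,x)$. Hence $Yx=_w g\,x\,(g\,x)=_w x(g\,x\,(g\,x))$.
\end{itemize}
Every remaining set is included in $\{\B,\M\}$, $\{\B,\Sc\}$ or $\{\B,\Lk\}$. The first two are covered by Theorems~\ref{th:main} and~\ref{th:weak}.

The third case is due to McCune and Wos~\cite{MW}, and we include a proof. Over $\{\B,\Lk\}$, a head step from a term $f\,u$ with $f$ closed yields a term of the same form. So $Yx$ has no $\hds$-reduct $f\,u$ with $f\wks x$. By confluence and Lemma~\ref{l:wstd}, $Yx\neq_w x(Yx)$.
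\end{proof}

\section{Conclusion}

The combinators $\B$ and $\M$ give a fixed point to every term, and they produce the B\"ohm tree of a fixed point combinator, but they produce no fixed point combinator. The proof has three ingredients.
\begin{itemize}
\item \emph{Tails} are pairwise comparable, which allows two reductions to be compared from the right.
\item \emph{Head normalization} of $Yx$ forces $Y$ to have a weak normal form, which removes the closed subterms.
\item The \emph{rightmost occurrence} of a bound variable records the tails that $\beta$-reduction has consumed.
\end{itemize}

Theorem~\ref{th:weak} and Corollary~\ref{cor:class} are proved for weak equality only. For $\{\B,\Sc\}$ under $\beta$-conversion, Lemma~\ref{l:probe} would need to be adapted, and we leave that case open. It would also be interesting to know whether tails can be captured by infinitary intersection types once the approximability condition is relaxed.

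\end{document}
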